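# Stable superradiant phases in the unstable regime of the Dicke lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-equilibrium phase diagram of the Dicke lattice model is usually cut off where the lowest photonic frequency reaches zero, since beyond this point the normal phase is unstable. We prove that stable superradiant phases extend beyond this boundary to arbitrarily large hopping. In every dimension, for every hopping and loss rate, and for all but countably many cavity detunings, the semiclassical equations have exponentially many stable stationary states above a coupling that does not depend on the lattice size. These states are stabilized by a spontaneous modulation of the spin precession frequency, which we show to be necessary. We also obtain a sharp lower bound on the required coupling, an explicit new stability boundary near threshold, and a necessary and sufficient stability criterion for all stationary states when no photonic frequency is negative.

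---

The Dicke model describes many two-level systems that share one bosonic mode, and its superradiant transition is a standard example of collective light-matter physics [1]. Raman schemes realize a driven version in which the frequencies are tunable detunings and photons leak out of the cavity [2–4]. Zou *et al.* [5] proposed to couple many such units into a Dicke lattice model (DLM). For a chain with cavity detuning $\Delta_c$ and hopping $t$, they found a normal, a homogeneous superradiant and a finite-$k$ superradiant phase when $2t<\Delta_c$. For $2t>\Delta_c$, photonic modes of negative frequency amplify the spin motion. They called this the unstable regime and observed undamped oscillations there at weak coupling.

Later work found multistability in Dicke dimers [6,7] and in lattices of three to six sites [8,9], and Refs. [8,9] impose positivity of all photonic frequencies as a condition for stability. Exponentially many stable states were recently established for a multimode model with degenerate, positively detuned modes and no hopping, in an atom-only description [10]. Incommensurate order and limit cycles occur in the Rabi–Hubbard model, where the spins have their own damping [11]. To our knowledge, no stable stationary state has been reported for the DLM with a photonic band that crosses zero.

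Here we show that such states exist, in large numbers, at any hopping. The superradiant field shifts the precession frequency of each spin ensemble. If neighboring shifts differ enough, a spin excitation stays on one site and couples to the whole photonic band. Its damping is then set by the band center $\Delta_c$ instead of the negative band edge. Imposed heterogeneity is known to stabilize oscillator networks [12], but in the DLM all sites are identical. The main task is to prove that the lattice can generate the required detunings by itself.

*Model.—* On $\mathbb Z^d$ the DLM is

$$
H_{\rm DLM}=\sum_{\ell,\ell'}H_{\ell\ell'}a_\ell^\dagger a_{\ell'}+\sum_\ell\Big[\Delta_sJ_\ell^z+\frac{2G}{\sqrt{\mathcal N}}J_\ell^x(a_\ell+a_\ell^\dagger)\Big],\qquad H=\Delta_c-tA. \tag{1}
$$

Here $A$ is the adjacency matrix and $\vec J_\ell$ is a spin of length $\mathcal N/2$. Each cavity loses photons at rate $2\kappa$, and the spins are undamped. All parameters are positive. The photonic band is $\Delta_k=\Delta_c-2t\sum_i\cos k_i$, so the unstable regime is $2dt>\Delta_c$.

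As in Refs. [5,8,9], we work with the semiclassical equations for $\mathcal N\to\infty$, and we make no further approximation. Put $g=4G^2$, $b_\ell+i\tilde b_\ell=4G\langle a_\ell\rangle/\sqrt{\mathcal N}$ and $\vec s_\ell=2\langle\vec J_\ell\rangle/\mathcal N$, with $|\vec s_\ell|=1$. Then

$$
\dot b=-\kappa b+H\tilde b,\qquad \dot{\tilde b}=-\kappa\tilde b-Hb-gs^x,\qquad \dot{\vec s}_\ell=(b_\ell,0,\Delta_s)\times\vec s_\ell. \tag{2}
$$

The local precession frequency is $\Omega_\ell=\sqrt{\Delta_s^2+b_\ell^2}$. A bounded stationary state has $\vec s_\ell=-\sigma_\ell(b_\ell,0,\Delta_s)/\Omega_\ell$ with $\sigma_\ell=\pm1$, where $\sigma_\ell=-1$ marks an inverted spin. Its field solves

$$
b=gK\,\frac{\sigma b}{\Omega},\qquad K=f_0(H),\qquad f_\Lambda(E)=\frac{E}{E^2+(\kappa+\Lambda)^2}. \tag{3}
$$

We call the state *stable* if the linearization $\mathbf M$ of Eq. (2) has its $\ell^2$ spectrum in ${\rm Re}\,\Lambda<0$. Perturbations that are small on every site then decay exponentially under the nonlinear dynamics. A stable periodic state is also stable on every torus that accommodates it. For ${\rm Re}\,\Lambda>-\kappa$, a point $\Lambda$ is in the spectrum exactly when

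$$
T(\Lambda)=\sigma\Omega(\Omega^2+\Lambda^2)-c\,f_\Lambda(H),\qquad c=g\Delta_s^2, \tag{4}
$$

is not invertible. Here $\sigma$ and $\Omega$ act as diagonal matrices. We write $T>0$ if $T$ is bounded below by a positive constant. All proofs are in the Supplementary Material.

*Stability and modulation.—* Call a state *modulated* if there are $n$ and $\eta>0$ such that every cube of side $n$ contains two sites with $|\Omega_\ell-\Omega_{\ell'}|\ge\eta$.

**Theorem 1.** *Consider a stationary state on $\mathbb Z^d$.*

*(a) For $2dt<\Delta_c$, it is stable if and only if $\sigma\equiv1$ and $\Omega^3-cK>0$.*

*(b) For $2dt=\Delta_c$, it is stable if and only if it satisfies these two conditions and is modulated.*

*(c) For $2dt\ge\Delta_c$, it can be stable only if it is modulated and $G>G_c=\sqrt{\kappa\Delta_s/2}$.*

For constant $|b_\ell|$, part (a) gives the analytic stability boundaries of Refs. [8,9], and it extends them to arbitrary patterns. Part (c) explains why the usual candidates fail in the unstable regime. The normal, homogeneous, $+-+-$ and $++--$ states all have constant $\Omega_\ell$, so breaking translation symmetry through signs alone is not enough.

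*Stable phases at arbitrary hopping.—* Our main result is the following.

**Theorem 2.** *For every $d\ge1$ and $t,\kappa>0$ there is a countable set $\mathcal E$ with the following property. Let $\Delta_c,\Delta_s>0$ with $\Delta_c\notin\mathcal E$. Then there are a coupling $G_*<\infty$ and an integer $P$ such that, for every $G\ge G_*$, each assignment of one bit to each point of $P\mathbb Z^d$ labels a different stable stationary state. In particular, a torus of $N_L$ sites whose side is a multiple of $P$ has at least $2^{N_L/P^d}$ stable stationary states.*

There is no restriction on $t/\Delta_c$ or $\kappa/\Delta_c$. This distinguishes the theorem from the multistability of weakly coupled bistable units [13], since the off-site elements of $K$ can be much larger than its diagonal.

At strong coupling the spins approach an Ising pattern $\epsilon_\ell=\pm1$, as in multimode cavities [10,14], and $b\approx gK\epsilon$. Such a pattern must be aligned with its own field. We also require that $|(K\epsilon)_\ell|$ differ across every bond, and we construct exponentially many patterns with both properties. Stability then follows from a quantitative criterion.

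**Proposition 3.** *Consider a stationary state with $\sigma\equiv1$ and $\Omega_\ell\ge\Omega_*>\eta>0$. Let $A_\eta$ be the adjacency matrix of the bonds with $|\Omega_\ell-\Omega_{\ell'}|<2\eta$, and let $W=\Delta_c+2dt$. The state is stable if*

$$
c<\kappa\eta\,\Omega_*^2\qquad\text{and}\qquad 4dt\,W(W+\kappa)<(\Delta_c-t\|A_\eta\|)(\Omega_*-\eta)^2. \tag{5}
$$

The required couplings need not be large. Ref. [5] illustrates the unstable regime with a chain at $\Delta_s=\Delta_c$, $\kappa=0.4\Delta_c$, $t=0.7\Delta_c$ and $G=0.1\Delta_c$. Using Eq. (5), we show that an infinite chain with the same $\Delta_s$, $\kappa$ and $t$ has a stable state with signs $+++---$ for every $G\ge1.5\Delta_c$.

*The phase boundary near threshold.—* Stable states also enter the unstable regime at the lowest coupling allowed by Theorem 1. Consider a chain with $\kappa=\Delta_c+t$, for which the critical wavevector is $2\pi/3$. Fix $\kappa$ and $\Delta_s$, and put $\nu=G^2/G_c^2-1$.

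**Theorem 4.** *(a) For every $G>G_c$ there is a stable state of period three at $2t=\Delta_c$. It persists and remains stable for sufficiently small $2t-\Delta_c>0$. The bound $G>G_c$ in Theorem 1(c) therefore cannot be raised in general.*

*(b) Fix $\theta>0$, set $2t-\Delta_c=\theta\nu^2$, and let $\nu>0$ be sufficiently small. The period-three state is stable if $\theta<\theta_*$ and has a growing oscillatory mode if $\theta>\theta_*$, where*

$$
\theta_*=\frac{2(\kappa^2+\Delta_s^2)^2}{9\kappa^3}. \tag{6}
$$

For this finite-$k$ phase, the boundary $2t=\Delta_c$ is thus replaced near threshold by the parabola $2t\simeq\Delta_c+\theta_*\nu^2$. The modulation of $\Omega_\ell$ scatters the amplified spin wave at $k=0$ into damped waves at $k=\pm2\pi/3$.

*Conclusions and outlook.—* A positive photonic band is not necessary for stable superradiance in the DLM. Once the band contains zero, stability requires modulated precession frequencies, and at strong coupling the lattice produces them in exponentially many ways.

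These results concern local stability in the semiclassical limit. They do not determine the basins of attraction or the lifetimes at finite $\mathcal N$, and relaxation can be slow at large $G$. We have not shown that the exceptional set $\mathcal E$ can be removed, and the case $\Delta_c=0$ remains open.

---

# SUPPLEMENTARY MATERIAL

Section I derives the fluctuation operator and a continuation lemma. Section II proves Theorem 1 and Proposition 3, and Sec. III proves Theorem 2. Section IV treats the period-six example and Theorem 4.

## I. Fluctuations around a stationary state

### A. The operator $T$

Let $u=\delta s^x$. Conservation of spin length gives $\delta s^z=-bu/\Delta_s$, and Eq. (2) linearizes to

$$
\delta\dot b=-\kappa\,\delta b+H\delta\tilde b,\qquad \delta\dot{\tilde b}=-\kappa\,\delta\tilde b-H\delta b-gu,\qquad \ddot u=-\Omega^2u-\frac{\sigma\Delta_s^2}{\Omega}\delta b. \tag{S1}
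$$

These equations define $\mathbf M$ on $(\delta b,\delta\tilde b,u,\dot u)$. For ${\rm Re}\,\Lambda>-\kappa$ the photonic block of $\Lambda-\mathbf M$ is invertible. Eliminating it gives $\delta b=-gf_\Lambda(H)u$ and the Schur complement (4).

The inverse of a bounded, invertible, finite-range operator has exponentially decaying matrix elements [15]. This follows in any dimension by expanding $X^{-1}=X^\dagger(XX^\dagger)^{-1}$ in a Neumann series. Hence $K_{\ell,\ell+r}=K(r)$ decays exponentially. For the same reason, the $\ell^\infty$ spectrum of $\mathbf M$ is contained in its $\ell^2$ spectrum. The principle of linearized stability in $\ell^\infty$ then gives the nonlinear decay stated in the main text. Restricting to periodic perturbations gives the statement about tori.

Write $z=\kappa+\Lambda$. From $2f_\Lambda(H)=(H+iz)^{-1}+(H-iz)^{-1}$ we get $\|f_\Lambda(H)\|\le1/\kappa$ for ${\rm Re}\,\Lambda\ge0$. Also $\|K\|\le1/(2\kappa)$.

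For $\Lambda=i\omega$ with $\omega$ real, put $D=\sigma\Omega(\Omega^2-\omega^2)$ and $v=(H^2+z^2)^{-1}u$. Since $D$ is real and ${\rm Im}\,z^2=2\kappa\omega$,

$$
T(i\omega)u=Du-cHv,\qquad {\rm Im}\langle u,T(i\omega)u\rangle=2c\kappa\omega\,\langle v,Hv\rangle. \tag{S2}
$$

The operator $T$ is complex symmetric, so it is invertible whenever $\|Tu\|\ge{\rm const}\,\|u\|$. Therefore, if $T(i\omega)$ is not invertible for some $\omega>0$, there is a sequence with

$$
\|v_n\|=1,\qquad u_n=(H^2+z^2)v_n,\qquad Du_n-cHv_n\to0,\qquad \langle v_n,Hv_n\rangle\to0. \tag{S3}
$$

### B. Continuation to decoupled sites

For real $E$ and $\Omega>0$, the Routh–Hurwitz criterion shows that

$$
(\Lambda^2+\Omega^2)\big[(\Lambda+\kappa)^2+E^2\big]-C \tag{S4}
$$

has all its roots in ${\rm Re}\,\Lambda<0$ if and only if $0<C<\Omega^2(\kappa^2+E^2)$. Indeed, its first three Hurwitz determinants are $2\kappa$, $2\kappa(\kappa^2+E^2)$ and $4\kappa^2C$, and its constant term must be positive.

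**Lemma 5.** *Let $\sigma\equiv1$ and $T(0)>0$. Keep $\Omega$ fixed. Suppose that (S3) is impossible for every $\omega>0$ whenever $(c,t)$ is replaced by any $(c',t')\in(0,c]\times[0,t]$. Then the state is stable.*

*Proof.* We deform Eq. (S1) at fixed $\Omega$. First lower $c$ to some $c'\in(0,2\kappa\Delta_s^3)$, and then lower $t$ to zero. On the first leg $T(0)$ stays positive, since it is a convex combination of $\Omega^3$ and its initial value. On the second leg $T(0)\ge\Delta_s^3-c'/(2\kappa)>0$.

Since $\mathbf M$ is real, the hypothesis now shows that its spectrum never meets the imaginary axis. The Riesz projection onto the right half-plane is therefore norm continuous along the path.

At the endpoint, $\mathbf M$ is a direct sum of $4\times4$ blocks with characteristic polynomials (S4), where $E=\Delta_c$ and $C=c'\Delta_c/\Omega_\ell$. These blocks are stable, uniformly for $\Omega_\ell$ in the compact interval $[\Delta_s,\sup\Omega]$. The projection vanishes there, and so it vanishes along the whole path. ∎

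## II. Stability criteria

### A. Proof of Theorem 1(a) and (b)

*Sufficiency.* We apply Lemma 5. If $2dt'<\Delta_c$, then $H>0$ and (S3) is impossible.

If $2dt'=\Delta_c$, then $H\ge0$ and $\langle u,Hu\rangle=t'\sum_{\rm bonds}|u_\ell-u_{\ell'}|^2$. In this case (S3) gives $Hv_n\to0$, and hence $Hu_n\to0$ and $Du_n\to0$. Partition the lattice into cubes of the size that appears in the definition of modulation. Each cube contains a site with $|\Omega_\ell-\omega|\ge\eta/2$, where $|D_\ell|\ge\Delta_s^2\eta/2$. Joining every other site to it by a path inside the cube gives

$$
\|u\|^2\le{\rm const}\,\big(\langle u,Hu\rangle+\|Du\|^2\big).
$$

Thus $u_n\to0$, which contradicts $\|v_n\|=1$.

*Necessity.* Let $H\ge0$ and let the state be stable. For any vector $\psi$, the function ${\rm Re}\langle\psi,\Lambda T(\Lambda)^{-1}\psi\rangle$ is harmonic on the closed right half-plane and vanishes at infinity. By (S2) with $u=T^{-1}\psi$, its value at $i\omega$ is $2c\kappa\omega^2\langle v,Hv\rangle\ge0$.

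The minimum principle gives $T(\Lambda)>0$ for real $\Lambda>0$. Letting $\Lambda\to\infty$ yields $\sigma\equiv1$. Letting $\Lambda\to0$ and using invertibility yields $T(0)>0$. The need for modulation in (b) follows from part (c). ∎

### B. Proof of Theorem 1(c)

Choose $k_0$ with $\Delta_{k_0}=0$. If the state is not modulated, there are cubes of side $n\to\infty$ on which $\Omega_\ell$ converges uniformly to a constant $\omega$. Let $u_n$ be $e^{ik_0\cdot\ell}$, restricted to such a cube and normalized. Then $Du_n\to0$ and $\|Hu_n\|=O(n^{-1/2})$. Hence $T(i\omega)u_n\to0$, and the state is not stable.

Now let $G\le G_c$, so that $g\|K\|\le\Delta_s$. For a cube $Q$ of side $n$, Eq. (3) and the decay of $K$ give

$$
\|b\|_{\ell^2(Q)}\le\Delta_s\|b/\Omega\|_{\ell^2(Q)}+O(n^{(d-1)/2}).
$$

Squaring yields $\sum_{\ell\in Q}b_\ell^4/\Omega_\ell^2=O(n^{d-1/2})$. In a modulated state, a positive fraction of the sites have $\Omega_\ell\ge\Delta_s+\eta$, and this sum is of order $n^d$. So no stationary state is modulated for $G\le G_c$. ∎

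### C. Proof of Proposition 3

The first inequality in (5) gives $T(0)\ge\Omega_*^3-c/(2\kappa)>0$. Both inequalities remain true when $c$ and $t$ are lowered. By Lemma 5, it suffices to show that they exclude (S3).

Let $\mathcal R=\{\ell:|\Omega_\ell-\omega|<\eta\}$. Outside $\mathcal R$ we have $|D_\ell|\ge\eta\Omega_*^2>c/\kappa$. If $\mathcal R$ is empty, this already makes $T(i\omega)$ invertible.

Otherwise $|z|>\omega>\Omega_*-\eta$. Split $v_n=v'+v''$ into its parts on $\mathcal R$ and on the complement. By (S3) and $\|H\|\le W$, the part of $u_n$ outside $\mathcal R$ has norm at most $\kappa W+o(1)$. Since $z^2v_n=u_n-H^2v_n$,

$$
\|v''\|\le\frac{W(W+\kappa)}{(\Omega_*-\eta)^2}+o(1).
$$

Every bond inside $\mathcal R$ belongs to $A_\eta$, so $|\langle v',Av'\rangle|\le\langle|v'|,A_\eta|v'|\rangle\le\|A_\eta\|$. Moreover,

$$
\langle v_n,Av_n\rangle-\langle v',Av'\rangle=\langle v'',Av_n\rangle+\langle v',Av''\rangle
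$$

has modulus at most $4d\|v''\|$. Hence

$$
\langle v_n,Hv_n\rangle\ge\Delta_c-t\|A_\eta\|-4dt\|v''\|.
$$

By (5), the right side stays above a positive constant for large $n$. This contradicts (S3). ∎

## III. Proof of Theorem 2

Call $\epsilon\in\{\pm1\}^{\mathbb Z^d}$ *$\beta$-good*, for $\beta>0$, if its field $h=K\epsilon$ satisfies

$$
\epsilon_\ell h_\ell\ge\beta\ \text{ on every site},\qquad \big||h_\ell|-|h_{\ell'}|\big|\ge\beta\ \text{ on every bond}. \tag{S5}
$$

Subsection A turns good patterns into stable states. Subsections B and C produce patterns that satisfy the first condition, and Subsections D and E add the second.

### A. From patterns to stable states

Let $m(b)=b/\sqrt{b^2+\Delta_s^2}$, applied site by site, and let $\epsilon$ be $\beta$-good. With $b=gy$ and $\sigma\equiv1$, Eq. (3) reads $y=Km(gy)$.

On the ball $\|y-h\|_\infty\le\beta/8$ we have $\epsilon_\ell y_\ell\ge\beta/2$. Therefore

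$$
|m(gy_\ell)-\epsilon_\ell|\le\frac{2\Delta_s^2}{g^2\beta^2},\qquad g\,m'(gy_\ell)\le\frac{8\Delta_s^2}{g^2\beta^3}.
$$

Since $\sum_r|K(r)|<\infty$, the map $y\mapsto Km(gy)$ is a contraction of the ball for large $g$. Its fixed point has the signs of $\epsilon$ and, by uniqueness, every periodicity of $\epsilon$.

On each bond, $|\Omega_\ell-\Omega_{\ell'}|\ge3g\beta/4-\Delta_s\ge g\beta/2$ for large $g$. Take $\Omega_*=g\beta/2$ and $\eta=g\beta/4$. Then $A_\eta=0$, and (5) becomes

$$
16\Delta_s^2<\kappa g^2\beta^3,\qquad 64\,dt\,W(W+\kappa)<\Delta_c g^2\beta^2.
$$

So all $\beta$-good patterns give stable states above one common coupling $G_*$.

### B. The diagonal of $K$ is positive

Write $K_0=K(0)=F_d(\Delta_c)$. Here $F_d=f_0*\rho_d$, and $\rho_d$ is the density of states of $tA$. Each $F_d$ is odd. We claim that it is positive on $(0,\infty)$.

This is clear for $F_0=f_0$. In one dimension, with principal square roots,

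$$
F_1(x)={\rm Re}\big[(x-2t-i\kappa)^{-1/2}(x+2t-i\kappa)^{-1/2}\big].
$$

For $x>0$ the bracket has argument in $(0,\pi/2)$, so $F_1(x)>0$.

The square-lattice density $\rho_2(E)$ vanishes for $|E|>4t$. For $|E|<4t$ it is proportional to the complete elliptic integral of the first kind with parameter $1-E^2/(16t^2)$. It is thus even and decreasing in $|E|$. By induction,

$$
F_{d+2}(x)=\int_0^\infty F_d(y)\,[\rho_2(x-y)-\rho_2(x+y)]\,dy>0\qquad(x>0).
$$

Hence $K_0>0$ in every dimension.

### C. Two interchangeable tiles

**Lemma 6.** *There are an integer $L\ge2$, an $L\mathbb Z^d$-periodic pattern $\epsilon^0$, and a nonzero $w:\mathbb Z^d\to\{0,\pm2\}$ supported in $\{0,\dots,L-1\}^d$ with the following property. For every $\xi\in\{0,1\}^{\mathbb Z^d}$,*

$$
\epsilon[\xi]_\ell=\epsilon^0_\ell+\sum_j\xi_j\,w_{\ell-Lj}
$$

*is a sign pattern with $\epsilon_\ell(K\epsilon)_\ell\ge K_0/4$ on every site.*

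*Proof.* We first count aligned patterns by a surface-versus-volume comparison of the Imry–Ma type [16]. Put $\lambda=K_0/4$ and $C_1=\sum_r|r|_1|K(r)|$, and fix an integer $R\ge2C_1/\lambda$. Work on the torus of side $L=nR$ with the periodized kernel. For large $n$ its diagonal element $K_0^L$ is at least $3K_0/4$.

Let $\epsilon^*$ maximize $\Phi(\epsilon)=\frac12\epsilon\cdot K\epsilon$ on the torus. Divide the torus into $n^d$ blocks of side $R$, and obtain $\tau$ from $\epsilon^*$ by reversing any set of blocks. Only pairs of sites in different blocks change their contribution, so

$$
\Phi(\tau)\ge\Phi(\epsilon^*)-C_1L^d/R.
$$

Now let $\epsilon$ maximize $\Phi(\epsilon)+\lambda\,\tau\cdot\epsilon$. Flipping one spin cannot increase this quantity, which gives

$$
\epsilon_\ell(K\epsilon)_\ell\ge K_0^L-\lambda\ge K_0/2. \tag{S6}
$$

Comparing $\epsilon$ with $\tau$ gives $\Phi(\epsilon^*)+\lambda\,\tau\cdot\epsilon\ge\Phi(\tau)+\lambda L^d$. Hence $\tau\cdot\epsilon\ge L^d/2$.

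For fixed $\epsilon$ and uniformly random block signs, $\tau\cdot\epsilon$ is a sum of $n^d$ independent centered terms, each bounded by $R^d$. By Hoeffding's inequality [17], it reaches $L^d/2$ with probability at most $e^{-n^d/8}$. So at least $e^{n^d/8}$ different patterns satisfy (S6).

Choose $r_0$ with $2\sum_{|r|_\infty>r_0}|K(r)|\le K_0/4$. The outer $r_0$ layers of the cube $\{0,\dots,L-1\}^d$ have at most $2^{2dr_0L^{d-1}}$ configurations. For large $n$, two different patterns satisfying (S6) must therefore agree on these layers. Call them $\epsilon^0$ and $\epsilon^0+w$.

Tile $\mathbb Z^d$ with these two cubes in any way. Within distance $r_0$ of any site, the tiling agrees with the periodic extension of the tile containing that site. The field therefore differs from the one in (S6) by at most $K_0/4$. ∎

### D. A tiling that distinguishes the ends of every bond

Say that $\epsilon$ *separates bonds* if, for every bond $(\ell,\ell')$ and each sign, at least one of the numbers

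$$
(A^n\epsilon)_\ell\pm(A^n\epsilon)_{\ell'},\qquad n=0,1,2,\dots \tag{S7}
$$

is nonzero. This property does not involve the physical parameters.

**Lemma 7.** *There is a periodic $\xi^1$ such that $\epsilon[\xi^1]$, and every modification of it on finitely many sites, separates bonds.*

*Proof.* Let $\epsilon$ be a periodic sequence $\sum_k\hat\epsilon_ke^{ik\cdot\ell}$ plus a finitely supported one. The numbers (S7) are the moments of a compactly supported signed measure. With $E_k=2\sum_i\cos k_i$, its atom at $E$ is

$$
\sum_{k:\,E_k=E}\hat\epsilon_k\,(e^{ik\cdot\ell}\pm e^{ik\cdot\ell'}). \tag{S8}
$$

The finitely supported part adds no atoms, because the level sets of $E_k$ have measure zero. A nonzero compactly supported measure has a nonzero moment. It is therefore enough to find one $E$ at which (S8) never vanishes.

*Choice of the tiling.* Take a prime $p>4L^{2d}$, and put $\zeta=e^{2\pi i/p}$ and $a=(1,L,\dots,L^{d-1})$. Since $p$ does not divide $L$, the polynomial $1+X+\dots+X^{p-1}$ is irreducible over $\mathbb Q(e^{2\pi i/L})$. Any set of fewer than $p$ distinct powers of $\zeta$ is thus linearly independent over this field.

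Set $\xi^1_j=1$ exactly when $a\cdot j \bmod p$ lies in $S$, where $S$ is either $\{0\}$ or $\{0,1,3\}$. The pattern $\epsilon[\xi^1]$ is invariant under the lattice $L\{j:a\cdot j\equiv0 \bmod p\}$, which has index $pL^d$. It is therefore a combination of the $pL^d$ plane waves

$$
\zeta^{r\,a\cdot\ell}\prod_i\gamma_i^{\ell_i},\qquad r\in\mathbb Z_p,\quad \gamma_i^L=1.
$$

Their eigenvalues under $A$ are $\sum_i(\gamma_i\zeta^{ra_i}+\bar\gamma_i\zeta^{-ra_i})$.

*Only two of these waves have the eigenvalue $E_*=\sum_i(\zeta^{a_i}+\zeta^{-a_i})$.* The $2d$ residues $\pm a_i$ are distinct, and $4d<p$. By linear independence, equality with $E_*$ forces $\{\pm ra_i\}=\{\pm a_i\}$ modulo $p$ and $\gamma_i=1$ for all $i$. Since $a_1=1$, we get $r\equiv\pm a_i$ for some $i$. Then $a_ia_d\equiv\pm a_{i'}$ for some $i'$. Both $a_ia_d$ and $a_{i'}$ are positive and below $p/2$, so they are equal. This forces $a_i=1$, that is, $r=\pm1$.

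*The atom at $E_*$.* The coefficient of $\zeta^{a\cdot\ell}$ in $\epsilon[\xi^1]$ is $Z_S/(pL^d)$, where

$$
Z_S=\Big(\sum_\ell w_\ell\,\zeta^{-a\cdot\ell}\Big)\sum_{s\in S}Y^s,\qquad Y=\zeta^{-L}.
$$

On the tile, $a\cdot\ell$ takes the distinct values $0,\dots,L^d-1$. Linear independence thus shows that both factors are nonzero. For $\ell'=\ell+e_i$, the atom (S8) is proportional to

$$
(1\pm\zeta^{a_i})\big(Z_S\,\zeta^{a\cdot\ell}\pm\bar Z_S\,\zeta^{-a\cdot\ell-a_i}\big).
$$

The first factor is nonzero. The second can vanish only if $Z_S/\bar Z_S$ is, up to sign, a power of $\zeta$.

Suppose this were so for both choices of $S$. Since $Y$ is a primitive $p$th root of unity, division would give

$$
1+Y+Y^3=\pm Y^n(1+Y^{-1}+Y^{-3})
$$

for some $n$. Linear independence then requires $\{0,1,3\}=\{n,n-1,n-3\}$ modulo $p$. The only consecutive pair on the left is $(0,1)$, so $n\equiv1$. This gives $3\equiv-2$, which is false because $p>5$. So at least one choice of $S$ works for all bonds and both signs. ∎

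### E. Completion of the proof

Fix $d$, $t$ and $\kappa$. For any pattern and any bond, $(K\epsilon)_\ell\pm(K\epsilon)_{\ell'}$ is a real-analytic function of $\Delta_c\in\mathbb R$. For large $\Delta_c$,

$$
K={\rm Re}\sum_{n\ge0}\frac{t^nA^n}{(\Delta_c-i\kappa)^{n+1}}.
$$

If $\epsilon$ separates bonds, the first nonzero term of (S7) dominates as $\Delta_c\to\infty$. The function is then not identically zero, and its zeros are isolated.

Let $\mathcal E$ be the union of these zero sets over all bonds, both signs, and all bond-separating patterns that are periodic up to a finite modification. There are countably many such patterns, so $\mathcal E$ is countable.

Take $\Delta_c>0$ outside $\mathcal E$ and apply Lemmas 6 and 7. Let $\epsilon^1=\epsilon[\xi^1]$, and let $\epsilon^2$ result from flipping the bit $\xi^1_0$. For both patterns, $|h_\ell|\ne|h_{\ell'}|$ on every bond. The differences have a positive lower bound, because $K\epsilon^1$ is periodic and $K(\epsilon^2-\epsilon^1)$ tends to zero at infinity. Choose $\beta\in(0,K_0/4]$ so that they are all at least $2\beta$.

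Let $P$ be a large multiple of $pL$. Flip the bits $\xi^1_j$ for any set of $j$ with $Lj\in P\mathbb Z^d$. The first condition in (S5) holds by Lemma 6. Within distance $P/4$ of any bond, the new pattern agrees with a translate of $\epsilon^1$ or $\epsilon^2$. For large $P$, the decay of $K$ therefore gives the second condition.

All these patterns are distinct and $\beta$-good, so Subsection A turns them into distinct stable states. Periodic choices of the bits give the count on a torus. ∎

## IV. Explicit states of the chain

### A. Period six

Use units with $\Delta_c=\Delta_s=1$, and take $\kappa=0.4$, $t=0.7$ and $g\ge9$. We look for a state with $\sigma\equiv1$ and repeating field $(b_0,b_1,-b_1,-b_0,-b_1,b_1)$. With $m_j=m(b_j)$,

$$
m(b_\ell)=\tfrac23(m_0+m_1)\cos(\pi\ell/3)+\tfrac13(m_0-2m_1)(-1)^\ell.
$$

The eigenvalues of $K$ at $k=\pi/3$ and $k=\pi$ are $6/5$ and $15/37$. Equation (3) becomes

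$$
b_0=\frac{g}{185}(173m_0+98m_1),\qquad b_1=\frac{g}{185}(49m_0+124m_1).
$$

For $(m_0,m_1)\in[0.99,1]^2$, these give $b_0\ge1.45g$ and $0.925g\le b_1\le0.94g$. Since $m(8.3)>0.99$, the square is mapped into itself. Brouwer's theorem yields a solution.

Take $\Omega_*=0.925g$ and $\eta=1/3$. We have $\Omega_0-\Omega_1\ge0.51g-1>2\eta$. Hence $A_\eta$ consists of isolated bonds, and $\|A_\eta\|=1$. With $W=2.4$, the conditions (5) read

$$
g<\tfrac{0.4}{3}(0.925g)^2,\qquad 18.816<0.3\,(0.925g-\tfrac13)^2.
$$

At $g=9$ the right sides exceed $9.2$ and $19.1$. Both conditions therefore hold for all $g\ge9$, that is, for $G\ge1.5$.

### B. Proof of Theorem 4(a)

Let $\kappa=\Delta_c+t$ and $2t=\Delta_c$. Then $K$ annihilates constants and has eigenvalue $1/(2\kappa)$ at $k=\pm2\pi/3$. The field $b_\ell=2\Delta_sy\cos(2\pi\ell/3)$, with $y>0$ and $\sigma\equiv1$, solves Eq. (3) exactly when

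$$
\frac{G_c^2}{G^2}=\frac{2}{3\sqrt{1+4y^2}}+\frac{1}{3\sqrt{1+y^2}}. \tag{S9}
$$

The right side decreases from 1 to 0, so there is one solution for each $G>G_c$. By convexity, the right side is at least $(1+3y^2)^{-1/2}$, which exceeds $(1+y^2)^{-3/2}$. Therefore

$$
\min_\ell\Omega_\ell^3=\Delta_s^3(1+y^2)^{3/2}>\frac{c}{2\kappa}, \tag{S10}
$$

and $T(0)>0$. The state is modulated, so it is stable by Theorem 1(b).

Since $\mathbf M$ is invertible, the implicit function theorem continues this period-three solution to nearby parameters. It remains stable by upper semicontinuity of the spectrum. ∎

### C. Proof of Theorem 4(b)

*The stationary state.* Put $\delta=2t-\Delta_c=\theta\nu^2$, and add a constant $\bar b$ to the ansatz of Subsection B. The $k=0$ component of Eq. (3) is

$$
\bar b=\tfrac13\,gf_0(-\delta)\big[m(\bar b+2\Delta_sy)+2m(\bar b-\Delta_sy)\big].
$$

Its small solution is $\bar b=O(\delta y^3)$. This changes the right side of (S9) by $O(\delta y^4)$. There is thus a solution with $y^2=\frac23\nu+O(\nu^2)$, and

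$$
\frac{G_c^2}{G^2}=1-\tfrac32y^2+\tfrac{33}{8}y^4+O(y^6),\qquad \frac{\Delta_s^3}{\min\Omega^3}=1-\tfrac32y^2+\tfrac{15}{8}y^4+O(y^6).
$$

So $\min\Omega^3>c/(2\kappa)$ still holds, and $T(0)>0$ for small $\nu$.

*Location of the critical modes.* At $\nu=0$ the spectrum is given by (S4) with $\Omega=\Delta_s$, $E=\Delta_k$ and $C=2\kappa\Delta_s^2\Delta_k$. All roots lie in the open left half-plane, apart from $\Lambda=0$ at $k=\pm2\pi/3$ and $\Lambda=\pm i\Delta_s$ at $k=0$.

For $\nu>0$, $T$ splits into $3\times3$ blocks $T_q$ that act on the momenta $q$ and $q\pm2\pi/3$. By continuity, only eigenvalues with $q\to0$ and $\Lambda\to0$ or $\pm i\Delta_s$ can fail to be damped as $\nu\to0$. All error terms below refer to this joint limit.

*Modes near zero.* A normalized null vector $u$ of $T_q(\Lambda)$ concentrates on the momenta $q\pm2\pi/3$. On these, $\partial_\Lambda T_q(0)\to c/(2\kappa^2)$. Hence

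$$
0=\langle u,T_q(0)u\rangle+\frac{c\Lambda}{2\kappa^2}\,[1+o(1)].
$$

The first term is positive, so ${\rm Re}\,\Lambda<0$.

*Modes near $i\Delta_s$.* Write $\Omega_\ell(\Omega_\ell^2+\Lambda^2)=D_0+2D_1\cos(2\pi\ell/3)$. With bars denoting spatial averages,

$$
D_0=\overline{\Omega^3}+\overline{\Omega}\,\Lambda^2\to0,\qquad D_1=\tfrac23\Delta_s^3\nu\,[1+o(1)].
$$

All off-diagonal entries of $T_q$ equal $D_1$. Its diagonal entries at $q\pm2\pi/3$ tend to $-c\kappa/(\kappa^2+z_0^2)\ne0$, where $z_0=\kappa+i\Delta_s$. Eliminating these two components gives the eigenvalue equation

$$
D_0=\frac{c\Delta_q}{z_0^2}\,[1+o(1)]-\frac{2D_1^2(\kappa^2+z_0^2)}{c\kappa}\,[1+o(1)].
$$

Now take imaginary parts. We use ${\rm Im}\,D_0=2\overline\Omega\,{\rm Re}\,\Lambda\,{\rm Im}\,\Lambda$, ${\rm Im}\,z_0^2=2\kappa\Delta_s$ and $c\to2\kappa\Delta_s^3$. The result is

$$
{\rm Re}\,\Lambda=-\frac{2\kappa^2\Delta_s^2}{(\kappa^2+\Delta_s^2)^2}\Big[\Delta_q+\theta_*\nu^2+o\big(|\Delta_q|+\nu^2\big)\Big],
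$$

with $\theta_*$ as in Eq. (6). The modes near $-i\Delta_s$ are the complex conjugates of these.

Finally, $\Delta_q\ge-\theta\nu^2$, with equality at $q=0$. All modes are therefore damped if $\theta<\theta_*$. If $\theta>\theta_*$, the eigenvalue at $q=0$ that continues $i\Delta_s$ has a positive real part. ∎
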